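\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{\mathrm{TV}}

\title{Rates, existence and sharpness in the Diaconis--Freedman theorem\\ for transient processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halberstam and Hutchcroft proved the conjecture of Diaconis and Freedman that the partially exchangeable sigma-algebra of a transient partially exchangeable process is generated by its transition counts. We strengthen this theorem in two ways and show that a third strengthening is impossible. First, we prove a finite form of it, with an explicit total variation bound that holds for every such process. Second, we solve their existence problem by characterising the infinite digraphs that carry a proper Gibbs measure on Eulerian paths. Third, in connection with a question of Kaimanovich, we construct transient Markov chains with exchangeable events, and even tail events, that are not determined by the occupation numbers. The positive results rest on an identity between uniform Eulerian paths and harmonic measure.
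\end{abstract}

\section{Introduction}

Let $X=(X_i)_{i\geq0}$ be a random sequence in a countable set $S$ with non-random initial state $X_0=o$, and write
\[
M_n(u,v)=\#\{0\leq i<n:(X_i,X_{i+1})=(u,v)\}
\]
for its transition counts up to time $n$. The sequence is \textbf{partially exchangeable} if the probability that it begins with a given finite word depends only on the first letter and the transition counts of that word. Markov chains and edge-reinforced random walks are examples. Diaconis and Freedman \cite{DF} showed that the recurrent partially exchangeable processes are the mixtures of recurrent Markov chains, and Zaman \cite{Zaman} gave a finite form of this theorem, with error bounds, for stationary processes.

We are concerned with \textbf{transient} processes, which almost surely visit each state finitely often. The total counts $M=\lim_n M_n$ are then finite. Put
\[
\cP_n=\sigma(M_n,X_n,X_{n+1},\ldots)\qquad\text{and}\qquad \cP=\bigcap_n\cP_n .
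\]
Diaconis and Freedman conjectured that the \textbf{partially exchangeable sigma-algebra} $\cP$ equals $\sigma(M)$ up to null sets. For Markov chains, James and Peres \cite{JP} proved this when there are infinitely many cut times. That hypothesis holds very widely \cite{HHcut} but not always, and James, Lyons and Peres \cite{JLP} gave a separate argument for walks on trees. Halberstam and Hutchcroft \cite{HH} proved the full conjecture, using a uniqueness theorem for Gibbs measures on spanning arborescences. Their argument is qualitative, and we are not aware of a later refinement of it.

Given $\cP_n$, the first $n$ steps of $X$ are uniformly distributed among the words with counts $M_n$. Our main theorem says how quickly this elementary law approaches the conditional law given $M$. Let
\[
W_n=\{X_i:i\geq n\}\qquad\text{and}\qquad \Lambda_j=\bigl\{X_i: j\leq i\leq \max\{t:X_t=X_j\}\bigr\}.
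\]
Thus $W_n$ is the future range, and $\Lambda_j$ is the finite set of states seen between time $j$ and the last visit to $X_j$. Let $D_j$ be the digraph on $W_j$ with $R_j(u,v)=M(u,v)-M_j(u,v)$ edges from $u$ to $v$, and let $d_j$ be the out-degree of $X_j$ in $D_j$. Let $h_j(y)$ be the probability that the random walk on $D_j$ started at $y$ is at $X_j$ at some time $t\geq 0$. Here and below, the random walk on a digraph leaves each vertex by a uniformly chosen outgoing edge. All of $D_j$, $d_j$ and $h_j$ are functions of $M$ and $X_0,\ldots,X_j$.

\begin{theorem}\label{thm:main}
Let $X$ be a transient partially exchangeable process with non-random initial state. Then for all $0\leq k\leq n$,
\begin{equation}\label{eq:main}
\E\bigl\|\Law(X_0,\ldots,X_k\mid\cP_n)-\Law(X_0,\ldots,X_k\mid M)\bigr\|_{\TV}\leq 2\sum_{j=0}^{k-1}\Pp(\Lambda_j\cap W_n\neq\varnothing).
\end{equation}
Moreover, for each $j\geq0$ and $y\in W_j$, almost surely
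\begin{equation}\label{eq:step}
\Pp(X_{j+1}=y\mid M,X_0,\ldots,X_j)=q_j(y):=
\begin{cases}
R_j(X_j,y)\,h_j(y)/(d_j-1)&\text{if }d_j\geq2,\\
R_j(X_j,y)&\text{if }d_j=1.
\end{cases}
\end{equation}
\end{theorem}

The theorem of \cite{HH} is the case $n=\infty$ of \eqref{eq:main}. Our proof of Theorem~\ref{thm:main} does not use their result, nor any facts about spanning trees.

\begin{proof}[Proof that $\cP=\sigma(M)$ up to null sets, given Theorem~\ref{thm:main}]
Since $\Lambda_j$ is finite and $W_n\downarrow\varnothing$, the right side of \eqref{eq:main} tends to zero as $n\to\infty$. By reverse martingale convergence, $\Pp(A\mid\cP)=\Pp(A\mid M)$ for every cylinder event $A$, and hence for every event $A$. Now take $A\in\cP$.
\end{proof}

A cut time in $[k,n]$ rules out all the events on the right of \eqref{eq:main}, but these events have small probability whether or not there are cut times. The bound can also be uniform in $k$, as in the following corollary. It applies to simple random walk on $\mathbb{Z}^d$ for $d\geq5$, with $\alpha=d/2$.

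\begin{corollary}\label{cor:heat}
Let $X$ be a Markov chain with $\sup_{x,y}P^t(x,y)=O(t^{-\alpha})$ for some $\alpha>2$. Then the left side of \eqref{eq:main} is $O((n-k)^{2-\alpha})$, uniformly in $k<n$.
\end{corollary}

\begin{proof}
Start the chain at any state $x$, and split according to whether or not $x$ is visited at some time $t\geq m/2$. A union bound gives
\[
\Pp_x(\Lambda_0\cap W_m\neq\varnothing)\leq\sum_{t\geq m/2}P^t(x,x)+\sum_{t<m/2}(t+1)P^t(x,x)\,\sup_y\sum_{r\geq m/2}P^r(x,y)=O(m^{1-\alpha}).
\]
Apply this with $m=n-j$, using the Markov property at time $j$, and sum over $j<k$.
\end{proof}

\begin{remark}
The constant in \eqref{eq:main} cannot be taken smaller than $1/2$, and $\Lambda_j$ cannot be replaced by $\{X_j\}$. To see this, let $X$ begin with each of the words $oavobv$ and $obvoav$ with probability $\delta/2$ and then follow a fixed ray of new states. With probability $1-\delta$, let it follow that ray directly from $o$. For $k=1$ and $n=4$, the left side of \eqref{eq:main} is $\delta/2$ and the right side is $2\delta$, while $o\notin W_4$.
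\end{remark}

\subsection{Existence of proper Gibbs measures on Eulerian paths}

We follow the terminology of \cite{HH}. Digraphs may have loops and multiple edges, and $e^-$ and $e^+$ denote the tail and head of an edge $e$. An \textbf{infinite sourced Eulerian digraph} $(G,o)$ is an infinite, connected, locally finite digraph $G=(V,E)$ in which the out-degree $d(v)$ equals the in-degree at each $v\neq o$ and exceeds it by one at $o$. A path is \textbf{Eulerian} if it uses every edge exactly once. A \textbf{proper Gibbs measure} is a law on Eulerian paths from $o$ such that, for each $n$, given the steps after time $n$, the first $n$ steps form a uniform Eulerian path from $o$ through the other edges.

Conditioning a transient partially exchangeable process on $M$, and ordering parallel edges at random, gives a proper Gibbs measure on $D_0$. The main theorem of \cite{HH} is equivalent to the assertion that each $(G,o)$ has at most one proper Gibbs measure. The problem of deciding when there is one is posed in \cite[Section~1.1]{HH}.

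Our answer involves two objects. To define the \textbf{backward walk}, add a vertex $*$ and an edge from $*$ to $o$, so that every $v\in V$ has $d(v)$ incoming edges. At each step the walk moves to the tail of a uniformly chosen incoming edge, and it is absorbed on reaching $*$. The second object is the \textbf{wired uniform in-arboretum} of $G$, a random oriented forest whose definition is recalled in Section~\ref{sec:background}. The \textbf{past} of a vertex $x$ in such a forest is the set of vertices from which a directed path of the forest leads to $x$.

\begin{theorem}\label{thm:exist}
An infinite sourced Eulerian digraph $(G,o)$ has a proper Gibbs measure, necessarily unique, if and only if both of the following hold.
\begin{itemize}
\item[\textup{(R)}] From every starting vertex, the backward walk is almost surely absorbed.
\item[\textup{(E)}] In the wired uniform in-arboretum of $G$, every vertex almost surely has a finite past.
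\end{itemize}
\end{theorem}

By \cite[Corollary~1.4]{HH}, the extremal transient partially exchangeable laws are those arising from proper Gibbs measures. They are therefore in bijection with the pairs $(o,M)$ whose digraph is an infinite sourced Eulerian digraph satisfying (R) and (E). The theorem also gives criteria that refer only to random walks.

\begin{corollary}\label{cor:criteria}
Let $(G,o)$ be an infinite sourced Eulerian digraph.
\begin{enumerate}
\item If the absorption time of the backward walk has finite mean from every vertex, then a proper Gibbs measure exists.
\item If a proper Gibbs measure exists, then the undirected multigraph underlying $G$ is recurrent. In particular, the trace of any transient partially exchangeable process, with edges weighted by their numbers of crossings, is almost surely recurrent.
\end{enumerate}
\end{corollary}

Recurrence of the trace was proved for reversible Markov chains by Benjamini, Gurel-Gurevich and Lyons \cite{BGL}. Benjamini and Hermon \cite{BH} extended it to non-reversible chains under assumptions such as the existence of a stationary measure.

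\begin{remark}
Neither condition in Theorem~\ref{thm:exist} implies the other. On $\{0,1,\ldots\}$ with $o=0$, place $a_i+1$ edges from $i$ to $i+1$ and $a_i\geq1$ edges in the opposite direction. This digraph has Eulerian paths. Condition (E) holds because every edge of the forest must point to the right. The backward walk is a birth--death chain, and it is absorbed almost surely if and only if
\[
\sum_{n\geq0}\frac1{a_n}\prod_{i<n}\Bigl(1+\frac1{a_i}\Bigr)=\prod_{i\geq0}\Bigl(1+\frac1{a_i}\Bigr)-1
\]
is infinite. So a proper Gibbs measure exists exactly when $\sum_i1/a_i=\infty$. On the other hand, take $\mathbb{Z}$ with $o=0$, an edge from $i$ to $i+1$ for every $i$, and an edge from $i$ to $i-1$ for every $i\leq0$. Then (R) holds, but the past of $0$ is infinite.
\end{remark}

\subsection{Occupation numbers}

It is natural to ask whether less information than $M$ suffices for smaller sigma-algebras. Let $L(x)$ be the total number of visits of $X$ to $x$. An event is \textbf{exchangeable} if it is unchanged by permuting finitely many terms of the sequence. Tail events are exchangeable, and exchangeable events belong to $\cP$, so both are determined by $M$.

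Kaimanovich \cite{Kai} asked when the exchangeable sigma-algebra of a transient Markov chain is generated by $L$. This is the case for chains with infinitely many strong cutpoints \cite{JP} and for nearest-neighbour walks on trees \cite{JLP}. Applied to the chain $(X_i,X_{i+1})_{i\geq0}$, the same statement is the Diaconis--Freedman conjecture for $X$. Its validity for all chains would thus generalise the Markov case of \cite{HH}. We have found no counterexample in the literature, and we give one here.

\begin{theorem}\label{thm:counter}
For each $\varepsilon>0$ there is a transient reversible Markov chain on a locally finite graph, with non-random initial state, and an exchangeable event $A$ such that
\[
\Pp(A\,\triangle\,B)\geq\tfrac12-\varepsilon\qquad\text{for every }B\in\sigma(L).
\]
If reversibility is not required, then $A$ can be taken to be a tail event.
\end{theorem}

We do not characterise the chains for which $L$ does generate the exchangeable sigma-algebra.

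\section{Background}\label{sec:background}

The results in this section are used only for Theorem~\ref{thm:exist} and Corollary~\ref{cor:criteria}.

\subsection{Arborescences and the BEST theorem}

Let $H$ be a finite digraph and $Z$ a non-empty set of vertices. A \textbf{forest rooted at $Z$} consists of one outgoing edge from each vertex outside $Z$, chosen so that there is no cycle. When $Z=\{z\}$ it is an \textbf{arborescence rooted at $z$}.

\medskip
\noindent\textbf{The BEST theorem} \cite[Section~5.6]{Stanley}. Consider a uniform Eulerian path of $H$ from $o$ to $z\neq o$. The edges by which it leaves the vertices other than $z$ for the last time form a uniform arborescence rooted at $z$. Given this arborescence, the orders in which the remaining outgoing edges are used at the different vertices are independent and uniform.

If $H$ is connected and has equal in- and out-degree at every vertex, then each arborescence rooted at $f^-$ is the last-exit arborescence of exactly $\prod_v(d(v)-1)!$ Eulerian circuits beginning with the edge $f$. In particular, the number of arborescences of such a digraph does not depend on the root.

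\medskip
\noindent\textbf{Two counting facts.} Suppose that every vertex of $H$ can reach $z$, and let $x\neq z$. By the matrix-tree theorem \cite[Section~5.6]{Stanley} and Cramer's rule,
\begin{equation}\label{eq:cramer}
\frac{\#\{\text{forests rooted at }\{x,z\}\}}{\#\{\text{arborescences rooted at }z\}}=\frac{g_z(x,x)}{d(x)},
\end{equation}
where $g_z$ is the Green function of the random walk killed at $z$. By Wilson's algorithm \cite{Wilson}, a vertex $y$ lies in the past of $x$ in a uniform forest rooted at $\{x,z\}$ with the same probability that the random walk from $y$ hits $x$ before $z$.

\subsection{The wired uniform in-arboretum}

Let $(G,o)$ be an infinite sourced Eulerian digraph, and let $V_n\uparrow V$ be finite sets containing $o$. Form $G_n^*$ by collapsing $V\setminus V_n$ to a single vertex $\partial$ and deleting the loops at $\partial$. We use three results of Halberstam and Hutchcroft.
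\begin{itemize}
\item[(H1)] The random walk on $G$ is transient \cite[Lemma~3.1]{HH}.
\item[(H2)] The uniform arborescence of $G_n^*$ rooted at $\partial$ converges weakly to a limit that does not depend on $(V_n)$. This limit is the wired uniform in-arboretum. In it, the forward path from any vertex $w$ is distributed as the loop-erasure of the random walk from $w$ \cite[Proposition~3.2]{HH}.
\item[(H3)] Given the wired uniform in-arboretum, list the outgoing edges at each vertex with the edge of the forest last and the others in independent uniform orders. Let $Y$ be the path from $o$ that always leaves by the first unused edge in the list. If a proper Gibbs measure exists, then it is the law of $Y$ \cite[Theorem~3.4]{HH}.
\end{itemize}

\section{Proof}

We prove the identity behind our positive results in Section~\ref{sec:harmonic}. Reading it forwards in time gives Theorem~\ref{thm:main} in Section~\ref{sec:main}, and reading it backwards gives condition (R) in Section~\ref{sec:exist}. The construction for Theorem~\ref{thm:counter} is independent of these sections and is given in Section~\ref{sec:counter}.

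\subsection{Eulerian paths and harmonic measure}\label{sec:harmonic}

Let $H$ be a finite digraph and let $Z$ be a set of vertices, such that every vertex outside $Z$ has equal, non-zero in- and out-degrees. A \textbf{routing} assigns to each $v\notin Z$ a bijection from the edges entering $v$ to the edges leaving $v$. Following these bijections divides the edges into \textbf{trails}, which begin and end in $Z$ and have no interior vertex in $Z$, and closed circuits that avoid $Z$. The routing is \textbf{acyclic} if there are no such circuits.

\begin{lemma}\label{lem:harmonic}
Suppose that acyclic routings exist, and choose one uniformly at random. For every edge $f$ and every $z\in Z$, the probability that the trail containing $f$ ends at $z$ equals the probability that the random walk on $H$ started at $f^+$ first hits $Z$ at $z$.
\end{lemma}

\begin{proof}
Let $\varphi(f)$ denote the first probability, and let $f$ and $f'$ be edges entering the same vertex $v\notin Z$. Suppose that the trail of $f$ ends at $z$ and that of $f'$ does not. These trails are then distinct. Exchanging the successors of $f$ and $f'$ exchanges their final portions and creates no closed circuit. This is a bijection onto the acyclic routings in which the trail of $f'$ ends at $z$ and that of $f$ does not. Hence $\varphi(f)=\varphi(f')$, and we may write $\varphi(f)=\psi(f^+)$, where $\psi=\mathbf{1}_{\{z\}}$ on $Z$.

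In any routing, the trails ending at $z$ enter $v\notin Z$ as often as they leave it. Taking expectations gives
\[
d(v)\psi(v)=\sum_{e:\,e^-=v}\psi(e^+),
\]
so $\psi$ is harmonic off $Z$. Every vertex can reach $Z$ by following a trail, so the claim follows from uniqueness for the Dirichlet problem.
\end{proof}

\begin{corollary}\label{cor:loops}
Let $H$ be a finite digraph with an Eulerian path from $x$ to a vertex $\dagger\neq x$ that has one incoming edge and no outgoing edge. Let $\psi(y)$ be the probability that the random walk from $y$ hits $x$ before $\dagger$. A uniform Eulerian path from $x$ to $\dagger$ crosses a given edge $f$ before its last visit to $x$ with probability $\psi(f^+)$. If $d(x)\geq2$, it begins with a given edge $e$ leaving $x$ with probability $\psi(e^+)/(d(x)-1)$.
\end{corollary}

\begin{proof}
Take $Z=\{x,\dagger\}$. An acyclic routing has $d(x)-1$ trails from $x$ to $x$ and one trail from $x$ to $\dagger$. An Eulerian path is the same thing as an acyclic routing together with an ordering of the trails from $x$ to $x$. For a uniform Eulerian path, the routing and the ordering are therefore independent and uniform. Both claims now follow from Lemma~\ref{lem:harmonic}.
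\end{proof}

\begin{remark}
The second claim of Corollary~\ref{cor:loops} can also be derived from the BEST theorem and Wilson's algorithm. What we need is the first claim, for edges far from $x$. Lemma~\ref{lem:harmonic} is closely related to the fact that a rotor walk started from a uniform forest makes the same mean number of visits to each vertex as the random walk \cite[Proposition~3.4]{Chan1}.
\end{remark}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j<n$. Write $\cF_j=\sigma(X_0,\ldots,X_j)$ and $\mathcal{G}=\cP_n\vee\cF_j$, and set
\[
x=X_j,\qquad q_{j,n}(y)=\Pp(X_{j+1}=y\mid\mathcal{G}),\qquad\beta=\Pp(\Lambda_j\cap W_n\neq\varnothing\mid\mathcal{G}).
\]
Note that $M$, $W_n$ and $q_j$ are $\mathcal{G}$-measurable. We first claim that
\begin{equation}\label{eq:onestep}
\sum_y\bigl(q_{j,n}(y)-q_j(y)\bigr)^+\leq2\beta .
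\end{equation}
If $x\in W_n$ then $\beta=1$, and if $d_j=1$ then $q_{j,n}=q_j$. So we may assume that $x\notin W_n$ and $d_j\geq2$.

Let $H$ be the digraph on $\{X_j,\ldots,X_n\}\cup\{\dagger\}$ that has $M_n(u,v)-M_j(u,v)$ edges from $u$ to $v$ and one further edge from $X_n$ to the new vertex $\dagger$. By partial exchangeability, given $\mathcal{G}$, the word $(X_j,\ldots,X_n)$ is uniform among the words that start at $x$ and have counts $M_n-M_j$. Each of these words corresponds to the same number of Eulerian paths of $H$. Hence $(X_j,\ldots,X_n,\dagger)$ is distributed as the vertex sequence of a uniform Eulerian path of $H$.

At every vertex of $W_j\setminus W_n$, including $x$, the digraphs $H$ and $D_j$ have the same outgoing edges. With $\psi$ as in Corollary~\ref{cor:loops}, it follows that
\[
q_{j,n}(y)=\frac{R_j(x,y)\,\psi(y)}{d_j-1}.
\]
It also follows that the probability $u_n(y)$ that the random walk from $y$ hits $x$ before $W_n$ is the same in $H$ as in $D_j$. In particular, $u_n\leq\psi$ and $u_n\leq h_j$.

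Let $w\in W_n$ be a vertex of $H$. Since $w\neq x$, it is the head of some edge $f$ of $H$. If $f$ is crossed before the last visit to $x$, then $w\in\Lambda_j$. Corollary~\ref{cor:loops} therefore gives $\psi(w)\leq\beta$. Applying the strong Markov property at the hitting time of $W_n$, we get $\psi-u_n\leq\beta$. Thus
\[
\sum_y\bigl(q_{j,n}(y)-q_j(y)\bigr)^+\leq\sum_y\frac{R_j(x,y)\,(\psi(y)-u_n(y))}{d_j-1}\leq\frac{d_j}{d_j-1}\,\beta\leq2\beta,
\]
which proves \eqref{eq:onestep}.

Next we identify $q_j$. When $d_j\geq2$ and $n$ is large enough that $x\notin W_n$, we have
\[
\sum_yR_j(x,y)u_n(y)\leq\sum_yR_j(x,y)\psi(y)=d_j-1 .
\]
Every finite path avoids $W_n$ for large $n$, so $u_n\uparrow h_j$. Hence $\sum_yq_j(y)\leq1$, an inequality that is trivial when $d_j=1$. Since $q_j$ is measurable with respect to $\sigma(M)\vee\cF_j\subseteq\mathcal{G}$, Jensen's inequality and \eqref{eq:onestep} give
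\[
\E\sum_y\bigl(\Pp(X_{j+1}=y\mid M,\cF_j)-q_j(y)\bigr)^+\leq2\,\Pp(\Lambda_j\cap W_n\neq\varnothing).
\]
The right side tends to zero as $n\to\infty$. So $q_j$ dominates a probability vector and has total mass at most one, which proves \eqref{eq:step}.

Now that $q_j$ is known to be a probability vector, \eqref{eq:onestep} says that $\|q_{j,n}-q_j\|_{\TV}\leq2\beta$. Condition on $\cP_n$, and generate the two laws in \eqref{eq:main} one step at a time, coupling the steps optimally for as long as the two sequences agree. The probability that they first differ at step $j+1$ is at most $\E[\,\|q_{j,n}-q_j\|_{\TV}\mid\cP_n]$. Summing over $j<k$ and taking expectations gives \eqref{eq:main}.
\end{proof}

\subsection{The existence criterion}\label{sec:exist}

The digraph $G_n^*$ is connected and satisfies the degree conditions for an Eulerian path from $o$ to $\partial$. Let $Y^n$ be a uniform such path. By the BEST theorem and (H2), for each $m$ the first $m$ steps of $Y^n$ converge in law to those of the path $Y$ from (H3).

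For an edge $f$ with tail $x\in V_n$, let $I_n(f)$ be the event that $Y^n$ crosses $f$ before its first arrival at $\partial$, or in making that arrival. Let $b_n(x)$ be the probability that the backward walk from $x$ is absorbed before leaving $V_n$, and set $b_n=0$ off $V_n$. Condition (R) says precisely that $b_n\to1$ pointwise.

\begin{lemma}\label{lem:backward}
If $f$ has tail $x\in V_n$, then $\Pp(I_n(f))=b_n(x)$.
\end{lemma}

\begin{proof}
Add the edge from $*$ to $o$ to $G_n^*$, and take $Z=\{*,\partial\}$. An Eulerian path from $*$ to $\partial$ is an acyclic routing together with an ordering of the trails from $\partial$ to $\partial$. The number of these trails is the out-degree of $\partial$, so $Y^n$ induces a uniform acyclic routing. The event $I_n(f)$ says that the trail of $f$ begins at $*$. Apply Lemma~\ref{lem:harmonic} with all edges reversed.
\end{proof}

The next lemma shows that, under (E), the path is unlikely to travel far and come back before reaching $\partial$. It is a directed counterpart of the argument of Chan \cite{Chan2} for rotor walks on undirected graphs with one-ended wired spanning forest. The idea of comparing with a forest that has an additional root is taken from there; Chan credits it to J\'arai and Redig \cite{JR}.

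\begin{lemma}\label{lem:tight}
Assume \textup{(E)} and fix an edge $f$. For a finite set $K\subseteq V$, let $J_n(f,K)$ be the event that $I_n(f)$ occurs and $Y^n$ visits a vertex outside $K$ before crossing $f$. Then
\[
\lim_{K\uparrow V}\limsup_{n\to\infty}\Pp(J_n(f,K))=0 .
\]
\end{lemma}

\begin{proof}
Let $x=f^-$ and assume that $x\in K\subseteq V_n$. Let $\tau$ be the number of arborescences of $G_n^*$ rooted at $\partial$, and let $\mathfrak{F}$ be the set of forests of $G_n^*$ rooted at $\{x,\partial\}$. For $F\in\mathfrak{F}$, let $C(F)$ be the past of $x$ in $F$. We first show that
\begin{equation}\label{eq:rotate}
\Pp(J_n(f,K))\leq\frac{\#\{F\in\mathfrak{F}:C(F)\not\subseteq K\}}{\tau}.
\end{equation}

Close $Y^n$ into a circuit by adding an edge $e_0$ from $\partial$ to $o$, and rotate the circuit so that it begins with $f$. The result is a uniform Eulerian circuit of $G_n^*+e_0$ beginning with $f$. By the BEST theorem, its last-exit arborescence $T$ is uniform among the arborescences of $G_n^*+e_0$ rooted at $x$, and there are $\tau$ of these.

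On $J_n(f,K)$, the rotated circuit ends with $e_0$ followed by a segment that avoids $\partial$ and visits some $w\notin K$. Thus $e_0\in T$. The last exit from any vertex of this segment other than $x$ is an edge of the segment, so the path in $T$ from $w$ to $x$ avoids $\partial$. Hence $F=T-e_0$ belongs to $\mathfrak{F}$ and $w\in C(F)$. Since $F$ determines $T$, this proves \eqref{eq:rotate}.

Fix $\varepsilon\in(0,1)$. By (H1), there is a self-avoiding directed path $x=x_0,\ldots,x_\ell$ in $G$ such that the random walk from $x_\ell$ hits $x$ with probability at most $\varepsilon$. Assume that $K$ contains this path. Let $g$ be the Green function of the random walk on $G$. By \eqref{eq:cramer} and the consequence of Wilson's algorithm stated after it, at most $\varepsilon g(x,x)\tau$ forests $F\in\mathfrak{F}$ have $x_\ell\in C(F)$.

For any other $F\in\mathfrak{F}$, let $i$ be the least index with $x_{i+1}\notin C(F)$. Redefine the outgoing edges of $x_0,\ldots,x_i$ to be the corresponding edges of the path. Vertices outside $C(F)$ still lead to $\partial$. Every vertex of $C(F)$ now leads to $x_i$, and from there to $x_{i+1}$. We therefore obtain an arborescence rooted at $\partial$ in which the past of $x_i$ contains $C(F)$.

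The forest $F$ can be recovered from this arborescence, the index $i$, and the old outgoing edges of $x_1,\ldots,x_i$. So the map is at most $\kappa$-to-one, where $\kappa=\ell\prod_{i<\ell}d(x_i)$ depends on neither $K$ nor $n$. Writing $A_n$ for the uniform arborescence of $G_n^*$ rooted at $\partial$, we deduce that
\[
\Pp(J_n(f,K))\leq\varepsilon g(x,x)+\kappa\,\Pp\bigl(\text{for some $i<\ell$, the past of $x_i$ in $A_n$ is not contained in $K$}\bigr).
\]
The last event depends only on the finitely many edges incident to $K$. By (H2), its probability converges as $n\to\infty$ to the corresponding probability for the wired uniform in-arboretum. By (E), this limit tends to zero as $K\uparrow V$. Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Suppose that a proper Gibbs measure exists. By (H3), $Y$ is almost surely Eulerian, so its last-exit edges form the wired uniform in-arboretum. Every vertex in the past of $x$ is visited no later than the last visit to $x$, which gives (E).

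For fixed $m$ and all large $n$, the path $Y^n$ cannot reach $\partial$ in $m$ steps. So Lemma~\ref{lem:backward} gives, for every edge $f$,
\[
\lim_{n\to\infty}b_n(f^-)\geq\Pp(Y\text{ crosses $f$ in its first $m$ steps}).
\]
The right side tends to $1$ as $m\to\infty$. Every vertex is the tail of some edge, so (R) holds.

Conversely, assume (R) and (E), and fix an edge $f$. On $I_n(f)\setminus J_n(f,K)$, the path $Y^n$ crosses $f$ within $\sum_{v\in K}d(v)$ steps. Letting $n\to\infty$ and using Lemma~\ref{lem:backward} and (R), we get
\[
\Pp(Y\text{ crosses }f)\geq1-\limsup_{n\to\infty}\Pp(J_n(f,K)).
\]
By Lemma~\ref{lem:tight}, the left side equals $1$. Thus $Y$ is almost surely Eulerian.

It remains to check the Gibbs property. The probability that $Y^n$ begins with a given finite path from $o$ depends only on the edge set of that path, so the same is true of $Y$. Hence, for $m<m'$, given the edge set of the first $m$ steps of $Y$ and its steps between times $m$ and $m'$, the first $m$ steps form a uniform Eulerian path of that edge set. Letting $m'\to\infty$ completes the proof.
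\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
For the first part, (R) is immediate. Let $g$ and $g^\leftarrow$ be the Green functions of the random walk and the backward walk. Reversing paths shows that $g(w,x)/d(x)=g^\leftarrow(x,w)/d(w)$. By (H2), the expected size of the past of $x$ is at most
\[
\sum_wg(w,x)\leq d(x)\sum_wg^\leftarrow(x,w).
\]
The last sum is the mean absorption time from $x$, so (E) holds.

For the second part, note that $d(v)b_n(v)=\mathbf{1}(v=o)+\sum_{e\in E:\,e^+=v}b_n(e^-)$ for $v\in V_n$. Multiplying by $b_n(v)$, summing over $v$ and using the degree conditions gives
\[
\sum_{e\in E}\bigl(b_n(e^-)-b_n(e^+)\bigr)^2=2b_n(o)-b_n(o)^2\leq1 .
\]
By (R), $b_n\to1$ pointwise, so the gradients of the $b_n$ converge weakly to zero in $\ell^2(E)$. If $\theta$ were a unit flow of finite energy from $o$ to infinity, we would have
\[
b_n(o)=\sum_e\theta(e)\bigl(b_n(e^-)-b_n(e^+)\bigr)\to0,
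\]
which is a contradiction. The undirected multigraph is therefore recurrent by the flow criterion \cite[Chapter~2]{LP}. The claim about traces follows by conditioning on $M$.
\end{proof}

\subsection{Events that occupation numbers do not determine}\label{sec:counter}

The chain we construct passes through a sequence of finite levels, each of which has two sides. The occupation numbers reveal how many times it changes side, but hardly anything about which side it is on. Knowing its position at a late time then reveals the side on which it started.

\medskip
\noindent\textbf{One level.} A level with parameters $p\in(0,1/2]$ and $m\geq1$ consists of two \textbf{hubs}, labelled by the sides $s\in\{0,1\}$, and $m$ \textbf{wires}. Wire $i$ has two vertices, $(0,i)$ and $(1,i)$. From hub $s$, the chain exits the level with probability $p$, stays put with probability $(1-p)/2$, and otherwise moves to $(s,i)$ for a uniform $i$. From $(s,i)$, it moves to hub $s$ or to $(1-s,i)$ with probability $1/2$ each.

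An excursion into a wire makes $k$ visits to wire vertices with probability $2^{-k}$. If $k$ is even, it ends at the opposite hub and visits the two wire vertices equally often. We call this a \textbf{crossing}. If $k$ is odd, it returns to the same hub and visits the two wire vertices unequally often. We call this a \textbf{reflection}. Each visit to a hub is thus followed by a holding step, a reflection, a crossing or an exit, with respective probabilities
\[
\frac{1-p}2,\qquad\frac{1-p}3,\qquad\frac{1-p}6,\qquad p .
\]

\begin{lemma}\label{lem:level}
There is a function $\eta$, with $\eta(p)\to0$ as $p\to0$, such that the following holds for every $m$. Two passages through a level, started at opposite hubs, can be coupled so that they exit from opposite hubs and have the same occupation numbers with probability at least $1-\eta(p)$.
\end{lemma}

\begin{proof}
The number $N$ of crossings satisfies $\Pp(N\geq t)=((1-p)/(1+5p))^t$ from either hub. Use the same $N$ in both passages, so that they exit from opposite hubs. The law of the contribution of a crossing to the occupation numbers of the wires does not depend on its direction. So we may use the same contributions in both passages as well.

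The crossings divide a passage into $N+1$ sojourns, at alternating hubs. Given $N$, the sojourns are independent of each other and of the crossings, and the law of the contribution of a sojourn depends only on its hub. Each hub has either $r$ or $r+1$ sojourns, where $r=\lfloor N/2\rfloor$. It therefore suffices to couple the total contribution of $r$ sojourns at a hub with that of $r+1$ sojourns.

We use a standard fact. Let $\Sigma_r$ be a sum of $r\geq1$ independent geometric variables with a common ratio in $[2/9,2/3]$. Its law is unimodal with largest atom $O(r^{-1/2})$, so a unit shift changes it by $O(r^{-1/2})$ in total variation. Since the summands have bounded mean,
\begin{equation}\label{eq:geom}
\|\Law(\Sigma_r)-\Law(\Sigma_{r+1})\|_{\TV}\leq Cr^{-1/2}
\end{equation}
for a universal constant $C$.

The number $\rho$ of reflections in $r$ sojourns is a sum of $r$ independent geometric variables with ratio $2(1-p)/(3(1+p))$. By \eqref{eq:geom}, we can make $\rho$ the same in both passages, except with probability at most $Cr^{-1/2}$. We then use the same reflections in both. Given $\rho$, the number of visits to the hub is independent of these reflections. It is a sum of $r+\rho$ independent geometric variables with ratio $(1-p)/2$ in one passage, and of $r+1+\rho$ such variables in the other. By \eqref{eq:geom} again, these sums can be made equal, except with probability at most $Cr^{-1/2}$.

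Doing this at both hubs proves the lemma with $\eta(p)=\E\min\{1,4C\lfloor N/2\rfloor^{-1/2}\}$. This tends to zero with $p$ because $N\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We may assume that $\varepsilon<1$. Let $\delta=\varepsilon/4$ and $\delta_n=2^{-n}\delta$. For each $n\geq1$, choose $p_n\in(0,1/2]$ with $\eta(p_n)\leq\delta_n$. The number of wire excursions in a passage is finite, and its law does not depend on $m$. So we may choose $m_n$ so large that, with probability at least $1-\delta_n$, a passage through a level with parameters $(p_n,m_n)$ enters no wire twice. Set $c_0=1$ and $c_n=c_{n-1}/\delta_n$, and define $C_n>0$ by
\[
p_n=\frac{c_{n-1}+c_n}{2C_n+c_{n-1}+c_n}.
\]

Build a network from a root $o$ and levels $n=1,2,\ldots$, where level $n$ has $m_n$ wires, as follows.
\begin{itemize}
\item Join $o$ to each hub of level $1$ with conductance $c_0$.
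\item Join hub $s$ of level $n$ to hub $s$ of level $n+1$ with conductance $c_n$.
\item Give each hub of level $n$ a loop of weight $C_n$.
\item In level $n$, give conductance $C_n/m_n$ to each of the three edges of each path from hub $0$ through $(0,i)$ and $(1,i)$ to hub $1$.
\end{itemize}
Let $X$ be the random walk on this locally finite network, started at $o$. Inside level $n$ it moves as described above, with parameters $(p_n,m_n)$. On exiting level $n$ it moves backwards with probability $c_{n-1}/(c_{n-1}+c_n)\leq\delta_n$. The successive levels it visits form a birth--death chain with conductances $c_n$. Since $\sum_n1/c_n<\infty$, the chain $X$ is transient.

Let $X'$ be the modified chain that always moves forwards on exiting a level. We can couple $X$ and $X'$ so that they have the same first step and so that, on an event $\Gamma$ of probability at least $1-2\delta$, they coincide and enter no wire twice. Let $\xi\in\{0,1\}$ be the side of $X_1$, which is uniform.

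Let $L'$ be the occupation numbers of $X'$. Applying Lemma~\ref{lem:level} in each level in turn shows that the laws of $L'$ given $\xi=0$ and given $\xi=1$ are within $\delta$ in total variation. Hence, for every Borel set $U$,
\begin{equation}\label{eq:hidden}
\Pp\bigl(\{\xi=0\}\,\triangle\,\{L'\in U\}\bigr)\geq\frac{1-\delta}2 .
\end{equation}

For a finitely supported vector $\lambda$ indexed by the states, let $T(\lambda)$ be the number of wires at whose two vertices $\lambda$ takes the same positive value. Let $L_t$ be the occupation numbers of $(X_0,\ldots,X_t)$, and write $s(x)$ for the side of a hub $x$. Define
\[
A=\bigl\{s(X_t)+T(L_t)\text{ is even for all large $t$ at which $X_t$ is a hub}\bigr\}.
\]
A finite permutation leaves $(X_t,L_t)$ unchanged for all large $t$, so $A$ is exchangeable. On $\Gamma$, whenever $X_t$ is a hub, $T(L_t)$ is the number of crossings made so far, and so $s(X_t)+T(L_t)\equiv\xi\pmod2$. Thus, on $\Gamma$, the event $A$ coincides with $\{\xi=0\}$ and $L=L'$. By \eqref{eq:hidden},
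\[
\Pp(A\,\triangle\,B)\geq\tfrac12-3\delta\qquad\text{for every }B\in\sigma(L),
\]
which proves the first claim.

For the second claim, we slow the chain down so that the elapsed time records $L_t$. Enumerate the states as $y_1,y_2,\ldots$. Choose integers $\nu_i\geq2$ with $\Pp(L(y_i)\geq\nu_i)\leq\delta_i$, and put $w_i=\nu_1\cdots\nu_{i-1}$, with $w_1=1$. Replace each $y_i$ by a directed path of $w_i$ states. Let $\widetilde X$ traverse the paths of $X_0,X_1,\ldots$ in turn, at unit speed. Then $\widetilde X$ is a transient Markov chain on a locally finite digraph. It visits each state in the path of $y_i$ exactly $L(y_i)$ times, so its occupation numbers generate $\sigma(L)$.

The chain $\widetilde X$ reaches the end of the path corresponding to $X_t$ at the time $u$ given by
\[
u+1=\sum_iw_iL_t(y_i).
\]
Let $\lambda_u(y_i)$ be the $i$th digit of $u+1$ in the mixed radix system with bases $(\nu_i)$. This is a deterministic function of $u$. With probability at least $1-\delta$, we have $L(y_i)<\nu_i$ for all $i$, and then $\lambda_u=L_t$ at all of these times.

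Let $\widetilde A$ be the event that $s(x)+T(\lambda_u)$ is even for all large $u$ at which $\widetilde X_u$ is the last state in the path of some hub $x$. This is a tail event of $\widetilde X$, and $\Pp(A\,\triangle\,\widetilde A)\leq\delta$. Hence $\Pp(\widetilde A\,\triangle\,B)\geq\frac12-4\delta=\frac12-\varepsilon$ for every $B\in\sigma(L)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BGL} I.~Benjamini, O.~Gurel-Gurevich and R.~Lyons. Recurrence of random walk traces. \emph{Ann. Probab.} 35, 2007. arXiv:math/0603060.

\bibitem{BH} I.~Benjamini and J.~Hermon. Recurrence of Markov chain traces. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020. arXiv:1711.03479.

\bibitem{Chan1} S.~H.~Chan. Rotor walks on transient graphs and the wired spanning forest. \emph{SIAM J. Discrete Math.} 33, 2019. arXiv:1809.09790.

\bibitem{Chan2} S.~H.~Chan. Infinite-step stationarity of rotor walk and the wired spanning forest. \emph{Proc. Amer. Math. Soc.} 149, 2021. arXiv:1909.13195.

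\bibitem{DF} P.~Diaconis and D.~Freedman. De Finetti's theorem for Markov chains. \emph{Ann. Probab.} 8:115--130, 1980.

\bibitem{HHcut} N.~Halberstam and T.~Hutchcroft. Most transient random walks have infinitely many cut times. arXiv:2203.01540, 2022.

\bibitem{HH} N.~Halberstam and T.~Hutchcroft. Proof of the Diaconis--Freedman conjecture on partially-exchangeable processes. arXiv:2405.20276, 2024.

\bibitem{JLP} N.~James, R.~Lyons and Y.~Peres. A transient Markov chain with finitely many cutpoints. \emph{Inst. Math. Stat. Collect.} 2:24--29, 2008.

\bibitem{JP} N.~James and Y.~Peres. Cutpoints and exchangeable events for random walks. \emph{Teor. Veroyatnost. i Primenen.} 41:854--868, 1996.

\bibitem{JR} A.~A.~J\'arai and F.~Redig. Infinite volume limit of the Abelian sandpile model in dimensions $d\geq3$. \emph{Probab. Theory Related Fields} 141, 2008.

\bibitem{Kai} V.~A.~Kaimanovich. Poisson boundaries of random walks on discrete solvable groups. In \emph{Probability Measures on Groups X}. Plenum, 1991.

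\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Stanley} R.~P.~Stanley. \emph{Enumerative Combinatorics}, volume 2. Cambridge University Press, 1999.

\bibitem{Wilson} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, 1996.

\bibitem{Zaman} A.~Zaman. A finite form of de Finetti's theorem for stationary Markov exchangeability. \emph{Ann. Probab.} 14, 1986.
\end{thebibliography}

\end{document}
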